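\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{{\cal E}}
\def\g{\gamma}
\def\G{\Gamma}
\def\ve{\varepsilon}
\def\wt{\widetilde}
\def\wh{\widehat}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assertion}{Assertion}
\newenvironment{proof}{\smallskip\noindent{\it Proof.}\hskip\labelsep}
{\hfill$\Box$\par\medskip}

\begin{document}
\title{A characterization of the limit leaves of CMC laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Meeks, P\'erez and Ros proved that the limit leaves of a lamination by hypersurfaces of constant mean curvature $H$ are stable. We replace stability by a condition which is both necessary and, in a neighborhood of the hypersurface, sufficient. In the main case, an isolated compact $H$-hypersurface is a limit leaf from one side if and only if it is strictly minimizing on that side and its fundamental group acts nontrivially on the line. It is then a leaf of an $H$-foliation of a one-sided neighborhood. We also prove stability for multiply covered limits of embedded hypersurfaces, without assuming that a lamination is present.
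\end{abstract}

\section{Introduction.}

In this paper we determine which embedded hypersurfaces $L$ of constant mean curvature $H$ in a given Riemannian manifold are limit leaves of an $H$-lamination of some neighborhood. Meeks, P\'erez and Ros~\cite{mpr} showed that $L$ must be stable, removing a hypothesis on the holonomy from Lemma~A.1 of Meeks and Rosenberg~\cite{mr}; see~\cite{pe} for a recent account. For noncompact $L$, it is easy to see that nothing more can be said. A compact $L$ is trivially a limit leaf if compact $H$-graphs accumulate on it. We prove that every other compact limit leaf has two further properties: it strictly minimizes the area functional (with the usual volume term) on the side where the leaves accumulate, and its fundamental group acts nontrivially on $\R$. Conversely, these two properties imply that a one-sided neighborhood of $L$ is foliated by $H$-hypersurfaces. There is no assumption on the dimension, the metric or the degeneracy of $L$.

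We also weaken the hypothesis of the theorem in~\cite{mpr}. If embedded CMC hypersurfaces converge, as immersions, to a nontrivial covering of a two-sided hypersurface $L$, then $L$ is stable. The approximating hypersurfaces may cross $L$ and one another, and nothing is assumed about them outside larger and larger intrinsic domains. The usual argument gives only the stability of the universal cover of $L$, which is strictly weaker by the example in~\cite{mpr}.

Several ideas are borrowed. The linear interpolation between leaves and its use with the divergence theorem come from~\cite{mpr}. There the interpolation error is shown to vanish to first order along $L$. Here it is bounded by the tilt of the leaves, which lets us handle degeneracy of any order. We use the standard auxiliary foliation near a stable compact hypersurface, see~\cite{bbn,so,ss}. Bernstein and Tinaglia~\cite{bt} used the vertical ordering of sheets to restrict the topology of limits of minimal disks. Ordered families of solutions on covering spaces go back to Moser~\cite{mo} and Bangert~\cite{ba}; see~\cite{lv} for more general groups. In that theory the families often have gaps which cannot be foliated (see~\cite{ng} for a recent criterion), and much of our work goes into avoiding such gaps near $L$.

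To see how far stability is from being sufficient, take a closed connected manifold $(M^n,g)$ and the metric $f(t)^2g+dt^2$ on $M\times(-1,1)$, where $f(0)=1$ and $f'(0)=0$. The slice $M_0=M\times\{0\}$ is minimal, with Jacobi operator $\Delta-nf''(0)$. If $f=1-t^4$, then $M_0$ is stable, but by our theorem it is not a limit leaf of any minimal lamination, whatever $M$ is. If $f=1+t^2$ or $f=1+t^4$, then $M_0$ is a limit leaf exactly when $\pi_1(M)$ acts on the line. This fails for a flat manifold with $b_1(M)=0$, by~\cite{wm}. It holds for the Brieskorn homology sphere $\Sigma(2,3,7)$, by~\cite{be}.

\section{The statements of the main theorems.}

Throughout, $N^{n+1}$ is a smooth Riemannian manifold, possibly incomplete, and $L$ is a connected, two-sided hypersurface with unit normal $\eta$ and constant mean curvature $H\in\R$. The sign convention is $\dv_L\eta=-nH$. The Jacobi operator is $J=\Delta+q$ with $q=|A|^2+{\rm Ric}(\eta)$, and $L$ is {\it stable} if $\int_L|\nabla\phi|^2-q\phi^2\geq0$ for all compactly supported $\phi$. An {\it $H$-graph} is a normal graph $x\mapsto\exp_x(u(x)\eta(x))$, over a domain in $L$ or in a cover of $L$, with mean curvature $H$ for its upward normal.

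\begin{definition}
{\rm We use the term {\it $H$-lamination} as in~\cite{mpr}. Thus the leaves form a closed set and do not cross, although they may touch if $H\neq0$. As in the proof given there, their second fundamental forms are taken to be locally uniformly bounded. A leaf $L$ is a {\it limit leaf from above} if some ball of $L$ is a limit of $H$-graphs of positive functions which are contained in leaves. Every two-sided limit leaf is a limit leaf from above for a suitable choice of $\eta$.}
\end{definition}

\begin{definition}
{\rm Let $L$ be compact and embedded. It is {\it isolated from above} if it is not a smooth limit of $H$-graphs of positive functions defined on all of $L$. It is {\it strictly minimizing from above} if, in some one-sided neighborhood on the side of $\eta$, every compact hypersurface $\Sigma\neq L$ which bounds a region $\Omega$ together with $L$ satisfies
\[
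{\rm Area}(\Sigma)+nH\,{\rm Vol}(\Omega)>{\rm Area}(L).
\]}
\end{definition}

\begin{definition}
{\rm A countable group {\it acts on the line} if it has a nontrivial homomorphism to ${\rm Homeo}_+(\R)$. Equivalently, it has a nontrivial order-preserving action on some totally ordered set, or a nontrivial left-orderable quotient; see Theorem~6.8 in~\cite{gh}.}
\end{definition}

\begin{theorem}\label{t1}
Let $L\subset N$ be a connected, embedded, two-sided $H$-hypersurface. Then $L$ is a limit leaf from above of an $H$-lamination of some open neighborhood of $L$ if and only if one of the following holds:
\begin{enumerate}
\item[{\rm(a)}] $L$ is noncompact and stable.
\item[{\rm(b)}] $L$ is compact and not isolated from above.
\item[{\rm(c)}] $L$ is compact, isolated from above and strictly minimizing from above, and $\pi_1(L)$ acts on the line.
\end{enumerate}
In cases {\rm(a)} and {\rm(c)}, the lamination can be chosen to be a foliation of a one-sided neighborhood of $L$.
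\end{theorem}

\begin{theorem}\label{t2}
Let $L$ be a connected, immersed, two-sided $H$-hypersurface of $(N,g)$, and let $\wh L\to L$ be a covering, possibly disconnected. Let $u_k$ be functions, defined on open sets exhausting $\wh L$, which tend to zero smoothly on compact sets. Assume that the graph of $u_k$ has constant mean curvature for a metric $g_k$, where $g_k\to g$ smoothly, and that:
\begin{enumerate}
\item[{\rm(i)}] Two local sheets of the graph of $u_k$ which meet at a point of $L\times\R$ coincide near that point.
\item[{\rm(ii)}] There are points $y_0,y_1$ in one fiber with $u_k(y_0)\neq u_k(y_1)$ for all $k$.
\end{enumerate}
Then $L$ is stable.
\end{theorem}

Conditions (i) and (ii) are automatic if the covering has more than one sheet and the graphs are injectively immersed. To see that Theorem~\ref{t2} also contains the theorem in~\cite{mpr}, we recall the local structure of an $H$-lamination along a leaf $L$. Near $L$, the leaves are locally graphs over balls of a definite size. We call {\it plaques} those graphs which are nonnegative $H$-graphs, together with their limits. By the maximum principle, two plaques which meet coincide near the meeting point. By the Harnack inequality, a plaque which starts low enough can be continued along any given path. Hence, if $\wt L$ is the universal cover and $o\in\wt L$, we have:

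\medskip\noindent
{\em $(\star)$ Given a compact connected set $D\subset\wt L$ containing $o$, every plaque which passes at a sufficiently small height $t$ above $o$ continues to the graph of a function $u_t$ on a neighborhood of $D$, and $u_t\to0$ smoothly as $t\to0$.}

\medskip\noindent
If $L$ is a limit leaf from above, such heights $t_k>0$ tend to zero. Then Theorem~\ref{t2} applies to the disjoint union $\wh L=L\sqcup\wt L$, with the functions equal to $0$ on $L$ and to $u_{t_k}$ on an exhaustion of $\wt L$.

\section{The proof of Theorem~\ref{t2}.}

We start with a construction used in both theorems. Let $F(x,z,p)$ be a smooth function of $x\in L$, $z\in\R$ and $p\in T_xL$, with $F_{pp}>0$, and let
\[
\E(u)=-\dv\big[F_p(x,u,\nabla u)\big]+F_z(x,u,\nabla u).
\]
Then $\E(v)-\E(u)={\cal J}_{u,v}(v-u)$, where ${\cal J}_{u,v}$ is the linear elliptic operator associated to the form
\begin{equation}\label{Q}
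Q_{u,v}(\phi,\phi')=\int{\bf a}(\nabla\phi,\nabla\phi')+\langle{\bf b},\nabla(\phi\phi')\rangle+{\bf c}\,\phi\phi',
\end{equation}
and ${\bf a},{\bf b},{\bf c}$ are the averages of $F_{pp},F_{pz},F_{zz}$ along the segment from $u$ to $v$. Fix $\alpha\in(0,1)$. If $u\leq v$ solve $\E=0$ on a connected open set and obey a given $C^{2,\alpha}$ bound, then the Harnack and Schauder estimates~\cite{gt} give, on each compact subdomain $D$,
\begin{equation}\label{har}
\|v-u\|_{C^{2,\alpha}(D)}\leq C\min_D\,(v-u).
\end{equation}

Consider a totally ordered family $\{u_t\}_{t\in T}$ of such solutions, labelled by their values at a base point, where $T\subset[0,\infty)$ is compact, $0\in T$ and $u_0=0$. Following~\cite{mpr}, we {\it fill} each gap $(a,b)$ of $T$ by setting
\[
u_t=u_a+\frac{t-a}{b-a}(u_b-u_a),\qquad a<t<b.
\]
The resulting set of graphs does not depend on the base point, so the fillings over overlapping domains agree. At the point $(x,z)=(x,u_t(x))$, define
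\[
P(x,z)=\nabla u_t(x),\qquad R(x,z)=\E(u_t)(x).
\]
Let $d(x,z)=u_b(x)-u_a(x)$ if $t$ lies in a gap $(a,b)$, and $d(x,z)=0$ if $t\in T$. Finally, let
\[
{\cal W}(x,z,p)=F(x,z,p)-F(x,z,P)-\langle F_p(x,z,P),p-P\rangle\geq0
\]
be the Weierstrass excess, where $P=P(x,z)$. The next statement is the classical formula for a field of extremals, with an error term. For the Lipschitz estimate, compare~\cite{sol}.

\begin{assertion}\label{a1}
The field $P$ is locally Lipschitz, and locally $|R|\leq Cd^2$. If $\E$ is linear, then $R=0$. If $\phi\geq0$ is a compactly supported Lipschitz function on $L$ and the fillings cover a neighborhood of $\{0\leq z\leq\phi(x)\}$ in $L\times[0,\infty)$, then
\begin{equation}\label{flux}
\int_L\big[F(x,\phi,\nabla\phi)-F(x,0,0)\big]=\int_L{\cal W}(x,\phi,\nabla\phi)+\int_L\int_0^{\phi(x)}R\,dz.
\end{equation}
\end{assertion}

\begin{proof}
For $s<t$, the function $u_t-u_s$ is a positive combination of at most three positive differences of members of the original family. So (\ref{har}) gives
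\begin{equation}\label{bil}
C^{-1}(t-s)\leq\min_D(u_t-u_s)\leq\|u_t-u_s\|_{C^2(D)}\leq C(t-s).
\end{equation}
Hence $P$ is Lipschitz in $z$. It is also Lipschitz along the graphs, so it is locally Lipschitz. The function $s\mapsto\E(u_a+s(u_b-u_a))(x)$ vanishes at $s=0,1$, and its second derivative is $O(d^2)$ by (\ref{har}). This proves the claims about $R$.

Put $X=F_p(x,z,P)$ and $X^0=F(x,z,P)-\langle X,P\rangle$. Wherever $P$ is differentiable, the chain rule gives
\[
\partial_zX^0=F_z-\langle\partial_zX,P\rangle,\qquad R=F_z-\dv_xX-\langle\partial_zX,P\rangle.
\]
Thus $R$ is the divergence of the Lipschitz field $(-X,X^0)$ for the product metric. Integrating over $\{0\leq z\leq\phi\}$ and using $P(x,0)=0$, we obtain (\ref{flux}).
\end{proof}

We now prove Theorem~\ref{t2}. Since stability is tested on compact sets, we may replace $L$ by the interior of a compact connected domain containing the projection of $y_0$. So we may assume that the deck group $\G$ of $\wt L$ has a finite symmetric generating set $S$ with $1\in S$. Choose $o\in\wt L$ over the same point as $y_0$. For each $i$ in the fiber of $y_0$, let $\pi_i\colon\wt L\to\wh L$ be the lift with $\pi_i(o)=i$, and define $i\g$ by $\pi_{i\g}=\pi_i\circ\g$. Let $I=y_0\G\cup y_1\G$, and let $\delta_k>0$ be the oscillation of $u_k$ on the finite set $y_0S\cup y_1S$. For $i,j\in I$, put
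\[
w^k_{ij}=\delta_k^{-1}(u_k\circ\pi_i-u_k\circ\pi_j).
\]
On any compact connected set and for $k$ large, this function does not change sign, by (i), and it solves a linear equation whose coefficients converge to those of $J$. By the Harnack inequality, the sequence $\{w^k_{ij}\}_k$ is locally bounded when $i,j\in y_0S\cup y_1S$. Local boundedness defines a $\G$-invariant equivalence relation on $I$, so it holds for all $i,j\in I$.

A diagonal subsequence therefore converges to Jacobi functions $w_{ij}$ on $\wt L$. None of them changes sign, they are not all zero, and
\[
w_{ij}+w_{jl}=w_{il},\qquad w_{ij}\circ\g=w_{i\g,j\g}.
\]
Fix $j$ such that some $w_{ij}$ is positive. The family $\{w_{ij}\}_{i\in I}$ is totally ordered. If it is bounded above at $o$, let $U=\sup_iw_{ij}$; then $U\circ\g-U=w_{j,j\g}$. Otherwise, let $U$ be a limit of $w_{ij}/w_{ij}(o)$ along a sequence with $w_{ij}(o)\to\infty$; then $U\circ\g-U$ is the limit of $w_{i\g,i}/w_{ij}(o)$. In both cases $U$ is a positive Jacobi function on $\wt L$ whose translates $U\circ\g$ are totally ordered.

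If these translates are bounded above at $o$, their supremum descends to a positive Jacobi function on $L$, and $L$ is stable. If not, take the closure of the family of translates, add the zero function, and fill the gaps. The result is $\G$-invariant, so $P$ is defined on all of $L\times[0,\infty)$. Apply (\ref{flux}) with $F=\frac12(|p|^2-qz^2)$, for which $R=0$. We get $\int_L|\nabla\phi|^2-q\phi^2\geq0$ for $\phi\geq0$, and hence for every $\phi$ after passing to $|\phi|$. This proves Theorem~\ref{t2}.\hfill$\Box$

\section{The proof of necessity in Theorem~\ref{t1}.}\label{nec}

First we choose coordinates near an arbitrary compact, embedded, stable $L$. Let $H_u$ be the mean curvature of the graph of $u$, and consider the map
\begin{equation}\label{Phi}
(u,c)\mapsto\Big(n(H-H_u)-c,\ \int_Lu\Big)
\end{equation}
from $C^{2,\alpha}(L)\times\R$ to $C^\alpha(L)\times\R$. Its derivative at the origin, $(u,c)\mapsto(-Ju-c,\int u)$, has index zero. An element of its kernel satisfies $\int uJu=0$. By stability, $u$ is then a multiple of the first eigenfunction, so $u=0$ and $c=0$. Hence (\ref{Phi}) is a local diffeomorphism.

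The preimages of the points $(0,z)$ give graphs $L_z$ on which $n(H-H_u)$ equals a constant $h(z)$. Their initial speed $\dot u$ satisfies $-J\dot u=h'(0)$ and $\int\dot u=1$, so $h'(0)=-\int\dot uJ\dot u\geq0$. If $h'(0)=0$, then $\dot u$ is a first eigenfunction. Otherwise $L$ is strictly stable and the maximum principle applies. Either way $\dot u>0$, and the $L_z$ foliate a neighborhood of $L$.

Following the orthogonal trajectories of this foliation, we write the metric as $g_z+\rho^2dz^2$, with $L_z=L\times\{z\}$. From now on, graphs over a compact $L$ and its covers are taken in these coordinates. Let $\omega(x,z)$ be the area density of $g_z$ relative to $g_0$, and let $\mu=\rho\omega$. The $H$-graphs are the solutions of $\E(u)=0$ for
\[
F(x,z,p)=\omega\sqrt{1+\rho^2|p|_z^2}+nH\int_0^z\mu(x,s)\,ds,
\]
where $|p|_z$ is the $g_z$-norm of the covector $g_0(p,\cdot)$. In fact $\E(u)=n(H-H_u)\mu(x,u)$. We note that
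\begin{equation}\label{str}
F_p(x,z,0)=0,\qquad F_z(x,z,0)=h(z)\mu(x,z),
\end{equation}
and we set
\[
V(z)=\int_L\big[F(x,z,0)-F(x,0,0)\big],\qquad\mbox{so that}\quad V'(z)=h(z)\int_L\mu(x,z).
\]
If $L$ is isolated from above, then $h$ has no zeros on some interval $(0,\delta]$.

Now let $L$ be a limit leaf from above. It is stable by Theorem~\ref{t2}. So it remains to assume that $L$ is compact and isolated from above, and to prove (c).

Let $\G$ be the deck group of $\wt L$. Let $D_0\ni o$ be a relatively compact, connected open set which projects onto $L$, and let $S=\{\g\mid\g D_0\cap D_0\neq\emptyset\}$, a finite symmetric set. Let $T$ be the set of small heights of plaques above $o$; it is closed and accumulates at $0$. Filling the gaps of the family in $(\star)$ defines $P$, $R$ and $d$ near $L$. For fixed $\g$ and small $t$, we have $u_t\circ\g=u_{t\cdot\g}$ on any given compact set, where $t\cdot\g=u_t(\g o)$. The map $t\mapsto t\cdot\g$ is increasing and preserves $T$. If $t\in T$ is fixed by all of $S$, then $u_t|_{D_0}$ descends to an $H$-graph over $L$. Since $L$ is isolated and $S$ is symmetric,
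\begin{equation}\label{move}
\mbox{for each small $t\in T-\{0\}$ there is $\g\in S$ with $t\cdot\g>t$.}
\end{equation}

Choose $t_k\searrow0$ in $T$ such that, for all $\beta,\g\in\G$, the sign of $t_k\cdot\beta-t_k\cdot\g$ is eventually constant. These signs define a total preorder on $\G$ which is invariant under right multiplication. By (\ref{move}), it has more than one equivalence class. So $\G$ acts nontrivially on the ordered set of classes, and therefore acts on the line.

For the minimizing property, consider
\[
e(z)=\int_L{\cal W}(x,z,0)\,dx.
\]
This is comparable to $\int_L|P(x,z)|^2dx$, so it measures the tilt of the filled lamination along $L_z$. The key step is that wide gaps force tilt.

\begin{assertion}\label{a2}
For all small $z>0$, we have $\int_Ld(x,z)^2dx\leq Ce(z)$.
\end{assertion}

\begin{proof}
Let $D\subset\wt L$ be a smooth compact connected domain containing $\g D_0$ for all $\g\in S$. Define $\tau\colon D\to\R$ by $u_{\tau(y)}(y)=z$. By (\ref{bil}),
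\[
|\tau(y)-\tau(y')|\leq C|u_{\tau(y)}(y')-u_{\tau(y')}(y')|=C|u_{\tau(y)}(y')-u_{\tau(y)}(y)|.
\]
Thus $\tau$ is Lipschitz and $|\nabla\tau(y)|\leq C|P(y,z)|$ almost everywhere.

Suppose that $y\in D_0$ and that $\tau(y)$ lies in a gap $(a,b)$. Then $a>0$, and by (\ref{move}) some $\g\in S$ has $a\cdot\g>a$. Since $a\cdot\g\in T$, this means $a\cdot\g\geq b$. Consequently
\[
\tau(\g^{-1}y)=\tau(y)\cdot\g>b,\qquad\tau(\g y)=\tau(y)\cdot\g^{-1}<a.
\]
Since $d(y,z)\leq C(b-a)$, the Poincar\'e inequality on $D$ gives
\[
\int_Ld^2\leq C\sum_{\g\in S}\int_{D_0}|\tau(\g^{-1}y)-\tau(\g y)|^2dy\leq C\int_D|\nabla\tau|^2\leq Ce(z).
\]
\end{proof}

Taking $\phi$ to be the constant $z$ in (\ref{flux}) and using Assertion~\ref{a2}, we find
\begin{equation}\label{gr}
|V(z)-e(z)|\leq C\int_0^ze(s)\,ds.
\end{equation}
Suppose $h<0$ on $(0,\delta]$. Then $V<0$, so $e(z)\leq C\int_0^ze$. Gronwall's lemma gives $e=0$ near $0$, and then $V=0$ by (\ref{gr}), a contradiction. Hence $h>0$ on $(0,\delta]$.

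The upward unit normal field of the $L_z$ has divergence $h-nH$. Integrating it over a region $\Omega\subset L\times[0,\delta]$ bounded by $L$ and $\Sigma\neq L$ yields
\[
{\rm Area}(\Sigma)+nH\,{\rm Vol}(\Omega)-{\rm Area}(L)\geq\int_\Omega h>0.
\]
This proves (c). We record for later use that, since $V$ is increasing, (\ref{gr}) and Gronwall's lemma also give
\begin{equation}\label{eV}
e(z)=(1+O(z))\,V(z).
\end{equation}

\section{The proof of sufficiency in Theorem~\ref{t1}.}

In case (b), a pairwise disjoint sequence of $H$-graphs converging to $L$ forms a lamination together with $L$.

Case (a) is routine. Exhaust $L$ by smooth connected domains $\Omega_k\Subset\Omega_{k+1}$. Each is strictly stable. By the inverse function theorem and the maximum principle, the small $H$-graphs over $\overline\Omega_k$ are parametrized continuously and monotonically by their boundary values. Let $u_k$ have a constant boundary value $\ve_k>0$. If $\ve_k\to0$ fast enough, then $u_{k+1}$ is small on $\overline\Omega_k$, we have $u_{k+1}<u_k$ there, and $u_k\to0$. Interpolating the boundary values on $\partial\Omega_k$ foliates the region between these two graphs by $H$-graphs. Together with $L$, these graphs foliate the one-sided neighborhood $\bigcup_k\{x\in\Omega_k,\ 0\leq z<u_k(x)\}$.

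Assume (c) from now on. Varying $L$ by its positive first eigenfunction shows that it is stable, so we may use the coordinates of Section~\ref{nec}. Since $V>0$ and $L$ is isolated, $h>0$ on some interval $(0,\delta]$.

Fix an action of $\pi_1(L)$ on $\R$ without a global fixed point; one is obtained from any nontrivial action by restricting to an interval. If $b_1(L)>0$, we choose an action whose image is the group $\Z$ of integer translations. In this section $\G$ denotes the image of $\pi_1(L)$ in ${\rm Homeo}_+(\R)$, and $\wh L\to L$ is the regular covering with deck group $\G$. Fix $\zeta\in C^\infty_c(\wh L)$ with $\zeta\geq0$ and $\sum_\g\zeta\circ\g=1$, and a relatively compact, connected open set $D_0\subset\wh L$ which projects onto $L$.

We need a version of the method of sub- and supersolutions. All H\"older norms below are uniform over the domain.

\begin{assertion}\label{a3}
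Let $\Omega$ be $\wh L$, or a closed domain in $\wh L$ with smooth compact boundary. There are $\ve_0,C>0$ with the following property. Let $u^-\leq u^+$ in $C^{2,\alpha}(\Omega)$, $f\in C^\alpha(\Omega)$ and $\varphi\in C^{2,\alpha}(\partial\Omega)$ have norms at most $\ve\leq\ve_0$. Suppose that $\E(u^-)\leq f\leq\E(u^+)$, and that $u^-\leq\varphi\leq u^+$ on $\partial\Omega$. Then the problem $\E(u)=f$, $u|_{\partial\Omega}=\varphi$ has a solution with $u^-\leq u\leq u^+$ and $\|u\|_{2,\alpha}\leq C\ve$. For fixed $u^-$, this solution is nondecreasing in $(f,\varphi)$, and its construction commutes with deck transformations.
\end{assertion}

\begin{proof}
Fix $\Lambda>0$ so large that ${\cal J}_{u,v}+\Lambda$ has zeroth order coefficient at least $1$ whenever $u,v$ are small in $C^{2,\alpha}$. Since $\Omega$ has bounded geometry, these operators satisfy the maximum principle for bounded functions, and their Dirichlet problems are uniquely solvable in $C^{2,\alpha}$. So $u\mapsto(\E(u)+\Lambda u,u|_{\partial\Omega})$ has a Lipschitz, order-preserving local inverse ${\cal G}$ near zero.

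Define $u^0=u^-$ and $u^{j+1}={\cal G}(f+\Lambda u^j,\varphi)$. Inductively $u^j\leq u^{j+1}\leq u^+$, and by interpolation
\[
\|u^{j+1}\|_{2,\alpha}\leq C(\ve+\|u^j\|_\alpha)\leq\tfrac12\|u^j\|_{2,\alpha}+C'\ve.
\]
Thus the iteration stays in the domain of ${\cal G}$, and its limit has the stated properties.
\end{proof}

Let $\chi\colon\R\to[0,1]$ be continuous and nondecreasing, with $\chi(0)=0$ and $\chi(1)=1$. Given a small $\ve>0$, put
\[
f_t(x)=\kappa\sum_{\g\in\G}\zeta(\g x)\chi(\g t),\qquad t\in\R,
\]
where $\kappa>0$ is so small that $\|f_t\|_\alpha\leq\ve$ for all $t$ and $\kappa\leq\E(\ve)=h(\ve)\mu(\cdot,\ve)$. Let $u_t$ now denote the solution of $\E(u_t)=f_t$ on $\wh L$ given by Assertion~\ref{a3} with $u^-=0$ and $u^+=\ve$. Then $u_t$ is nondecreasing in $t$, and $u_{\g t}\circ\g=u_t$.

Every orbit in $\R$ is unbounded above, so $f_t\not\equiv0$, and $u_t>0$ by the strong maximum principle. On each compact set, $f_t$ vanishes when $t$ is sufficiently negative. Hence $\inf_tu_t$ descends to a solution of $\E=0$ on $L$. This solution is zero, because at a positive maximum $z$ we would have $\E\geq h(z)\mu>0$.

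Choose $t_0$ with $f_{t_0}=0$ on $D_0$. Over $D_0$, the only graphs which reach below the height $\inf_{D_0}u_{t_0}$ are those with $t<t_0$, and these are $H$-graphs. Therefore the graphs of $0$, of the $u_t$ and of the one-sided limits $u_{t\pm}$ project to an $H$-lamination near $L$, and $L$ is a limit leaf from above. This proves the equivalence in Theorem~\ref{t1}. It remains to obtain a foliation, and we distinguish two cases.

\medskip\noindent{\bf Case I: $h'(0)>0$ or $b_1(L)=0$.}
We show that for $\ve$ small, $u_{t-}=u_{t+}$ for every $t$, so that the lamination just constructed is a foliation near $L$.

Suppose $w=u_{t+}-u_{t-}\not\equiv0$. Both functions solve $\E=f_t$, so ${\cal J}_{u_{t-},u_{t+}}w=0$; in particular $w>0$ and $|\nabla w|\leq Cw$. The function $w$ is invariant under the stabilizer $\G_t$ of $t$. For $\g\in\G_t\backslash\G$, the numbers $w(\g x)$ are jumps of the monotone function $s\mapsto u_s(x)$ at distinct points, so their sum is at most $\ve$. Hence $w$ and $\nabla w$ are square integrable on the complete manifold $\wh L/\G_t$, and $Q_{u_{t-},u_{t+}}(w,w)=0$ there. By (\ref{str}), this form has ${\bf b}=O(\ve)$ and ${\bf c}=h'(0)\mu(\cdot,0)+O(\ve)$. Thus
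\[
\int_{\wh L/\G_t}|\nabla w|^2+h'(0)w^2\leq C\ve\int_{\wh L/\G_t}w^2,
\]
with $C$ independent of $\ve$ and $t$. For small $\ve$ this is impossible if $h'(0)>0$. If $b_1(L)=0$, it contradicts the following uniform version of a theorem of Antol\'\i n and Rivas~\cite{ar} on co-amenable stabilizers.

\begin{assertion}\label{a4}
If $b_1(L)=0$, there is $c>0$ such that $\int|\nabla w|^2\geq c\int w^2$ for all $t\in\R$ and all $w\in W^{1,2}(\wh L/\G_t)$.
\end{assertion}

\begin{proof}
We use the following result of Morris (Sections 3 and 4 in~\cite{wm}): if the space of left-invariant total orders of a nontrivial finitely generated group carries a probability measure invariant under right translations, then the group maps onto $\Z$.

Suppose that $\int w_j^2=1$ and $\int|\nabla w_j|^2\to0$ on $\wh L/\G_{t_j}$. Define a probability measure $\nu_j$ on the orbit of $t_j$ by
\[
\nu_j(\{\g^{-1}t_j\})=\int_{\wh L}\zeta(x)\,w_j(\g x)^2dx.
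\]
For $\beta\in\G$, the function $\zeta-\zeta\circ\beta$ has integral zero. Apply the $L^1$ Poincar\'e inequality to $w_j^2\circ\g$ on a compact connected domain containing its support, and sum over $\g\in\G_{t_j}\backslash\G$. This gives $\|\beta_*\nu_j-\nu_j\|_{\ell^1}\leq C_\beta\int|\nabla(w_j^2)|\to0$.

Let ${\cal O}$ be the compact space of left-invariant total preorders on $\G$ for which some member of a fixed finite generating set is not equivalent to $1$. Each $t\in\R$ determines a point of ${\cal O}$, by declaring $\beta\preceq\g$ when $\beta t\leq\g t$. This map is equivariant for right translations. Hence a weak limit $\nu$ of the images of the $\nu_j$ is an invariant probability measure on ${\cal O}$.

The elements which are $\nu$-almost surely equivalent to $1$ form a proper subgroup $K$, which is normal because $\nu$ is invariant. Take an infinite sequence of independent preorders with law $\nu$, and compare two elements by the first preorder which distinguishes them. Almost surely this defines a left-invariant total order on $\G/K$, and the law of this order is invariant. So $\G/K$ maps onto $\Z$, contradicting $b_1(L)=0$.
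\end{proof}

\noindent{\bf Case II: $h'(0)=0$ and $b_1(L)>0$.}
Here $\G$ is generated by $\sigma\colon t\mapsto t+1$. Put
\[
u=u_0,\qquad\overline u=u_1=u\circ\sigma^{-1},\qquad W=\overline u-u,\qquad I(x)=[u(x),\overline u(x)].
\]
Then $W>0$, and $W$ is integrable because $\sum_jW\circ\sigma^j\leq\ve$. Choose a smooth function $r\colon\wh L\to\R$ with $r\circ\sigma=r+1$ and with $0$ as a regular value. The domains $\Omega_m=\{r\geq m\}$, $m\in\Z$, are translates of each other. For $m$ large, $u$ and $\overline u$ solve $\E=0$ on $\Omega_m$, and their $C^{2,\alpha}$ norms there tend to zero as $m\to\infty$.

We keep only the lamination formed near $L$ by the translates of $u$ and by $L$ itself, and we will foliate the region between $u$ and $\overline u$ over some $\Omega_m$. Below, constants do not depend on $m$.

\begin{assertion}\label{a5}
If $r(x)$ is large and $z\in I(x)$, then
\[
|\nabla u(x)|+|\nabla W(x)|\leq CW(x),\qquad C^{-1}V(z)\leq W(x)^2\leq CV(z).
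\]
\end{assertion}

\begin{proof}
By (\ref{har}), within any fixed distance of $x$ the values and the $C^{2,\alpha}$ norm of $W$ are comparable to $W(x)$. Let $x\in\sigma^jD_0$. The function
\[
\wt u=\sum_i(\zeta\circ\sigma^{i-j})(u\circ\sigma^i)
\]
descends to $L$, and $\|\wt u-u\|_{2,\alpha}\leq CW(x)$ on $\sigma^jD_0$. Thus $\|\E(\wt u)\|_\alpha\leq CW(x)$ on $L$. The map (\ref{Phi}), formed in the present coordinates, is again a local diffeomorphism, since the linearization of $\E$ at zero is now $-\dv(F_{pp}\nabla\,\cdot\,)$. Compare its values at $(\wt u,0)$ and at $(s,h(s))$, where the constant $s$ is the mean of $\wt u$. We get $\|\wt u-s\|_{2,\alpha}\leq CW(x)$, and so $|\nabla u(x)|\leq CW(x)$.

Next suppose that $I(x)$ meets $I(y)$. Take a translate $y'$ of $x$ at bounded distance from $y$. The length of $I(y')$ and its distance to $I(x)$ are at most $CW(y)$. Either $y'\in\{x,\sigma^{\pm1}x\}$, or one of the intervals $I(\sigma^{\pm1}x)$ lies between $I(x)$ and $I(y')$. In both cases $W(x)\leq CW(y)$, and by symmetry $W(y)\leq CW(x)$.

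It follows that $|P|\leq CW(x)$ on $L_z$ for $z\in I(x)$, and that for almost every such $z$ we have $d\geq C^{-1}W(x)$ almost everywhere on $L_z$. By Assertion~\ref{a2}, $e(z)$ is comparable to $W(x)^2$. Now (\ref{eV}) and the continuity of $V$ finish the proof.
\end{proof}

Let $k\in\{3,4,\ldots,\infty\}$ be the order of vanishing of $V$ at $0$. Put $\theta=0$ if $k=3$, $\theta=\frac12$ if $k=4,5$, and $\theta=1$ if $k\geq6$. Then, for small $z>0$,
\begin{equation}\label{theta}
|h|+|h'|+|h''|\leq CV^{\theta/2},\qquad V^{(\theta-1)/2}\leq Cz^{-3/2}.
\end{equation}
For finite $k$ this follows from Taylor's formula. For $k=\infty$, extend $V$ by zero to the negative axis. The Landau--Kolmogorov inequality $\|V'''\|_\infty^2\leq C\|V\|_\infty\|V^{(6)}\|_\infty$ on $(-\infty,z]$ and the monotonicity of $V$ give $\sup_{[0,z]}|V'''|\leq C\sqrt{V(z)}$, which implies (\ref{theta}).

For $m$ large and $s\in[0,1]$, Assertion~\ref{a3} provides solutions $v_s$ of $\E=0$ on $\Omega_m$, nondecreasing in $s$, with $u\leq v_s\leq\overline u$ and with boundary values $u+sW$.

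\begin{assertion}\label{a6}
For $m$ large, the following holds. Let $u\leq v\leq v'\leq\overline u$ be solutions of $\E=0$ on $\Omega_m$ with $C^{2,\alpha}$ norms at most $1$. If $v=v'=u+sW$ on $\partial\Omega_m$ for some $s\in[0,1]$, then $v=v'$.
\end{assertion}

\begin{proof}
Each of the three functions $y=W$, $v-u$, $v'-u$ satisfies $0\leq y\leq W$ and ${\cal J}_{u,u+y}y=0$, and is a constant multiple of $W$ on the boundary. By the Schauder estimates up to the boundary,
\[
Y:=|\nabla W|+|\nabla(v-u)|+|\nabla(v'-u)|\leq CW.
\]
Write $w=v'-v=W\psi$. Then $0\leq\psi\leq1$, $|\nabla\psi|\leq C$, and $\psi=0$ on $\partial\Omega_m$. Since $W$ is bounded and integrable, the following integrals over $\Omega_m$ are finite, and the integrations by parts below are justified:
\[
E=\int W^2|\nabla\psi|^2,\qquad Z=\int WY^2\psi^2,\qquad G=\int W^3|\nabla\psi|^2+W^{3+\theta}\psi^2.
\]
We will prove that $E\leq CG$, and that $G\leq o(1)E$ as $m\to\infty$.

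For $z\in I(x)$ and $|p|\leq CW(x)$, it follows from (\ref{str}), (\ref{theta}) and Assertion~\ref{a5} that
\begin{equation}\label{coef}
|F_{pz}|+|F_{pzz}|\leq CW,\qquad|F_{zz}|+|F_{zzz}|\leq CW^\theta.
\end{equation}
So the coefficients ${\bf a},{\bf b},{\bf c}$ of $Q=Q_{u,\overline u}$ and of $Q'=Q_{v,v'}$ differ by $O(W)$, $O(Y+W^2)$ and $O(W^{1+\theta})$, respectively. We have $Q'(w,w)=0$ and $Q(W,W\psi^2)=0$. By (\ref{Q}),
\[
Q(w,w)=Q(W,W\psi^2)+\int W^2{\bf a}(\nabla\psi,\nabla\psi).
\]
Using $|\nabla w|\leq W|\nabla\psi|+Y\psi$, we deduce
\begin{align*}
E&\leq C(Q-Q')(w,w)\\
&\leq C\int W|\nabla w|^2+(Y+W^2)w|\nabla w|+W^{1+\theta}w^2\ \leq\ C(Z+G).
\end{align*}

To estimate $Z$, expand the identity $Q_{u,u+y}(y,yW\psi^2)=0$ for each of the three functions $y$. With ${\bf a}$ the leading coefficient of this form, (\ref{coef}) gives
\begin{align*}
&\int\psi^2\big[W{\bf a}(\nabla y,\nabla y)+y\,{\bf a}(\nabla y,\nabla W)\big]\\
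&\qquad\leq C\int(W^2Y+W^4)\psi|\nabla\psi|+(W^3Y+W^{3+\theta})\psi^2\ \leq\ C\big(\sqrt{ZG}+G\big).
\end{align*}
For $y=W$, the left side controls $\int W\psi^2|\nabla W|^2$. For the other two choices, it is at least $C^{-1}\int W\psi^2|\nabla y|^2-C\int W\psi^2|\nabla W|^2$. Hence $Z\leq C(\sqrt{ZG}+G)$. So $Z\leq CG$, and $E\leq CG$.

Finally, extend $\psi$ by zero to $\wh L$. Let $B$ be a smooth compact connected domain containing $\{0\leq r\leq2\}$, fix $o\in B$, and put
\[
B_j=\sigma^jB,\qquad z_j=\overline u(\sigma^jo),\qquad W_j=W(\sigma^jo)=z_j-z_{j+1}.
\]
There is an integer $l$, with $m-l$ independent of $m$, such that $\psi=0$ on $B_j$ for $j\leq l$. The Poincar\'e inequality on the overlapping domains $B_i$, followed by the Cauchy--Schwarz inequality, gives
\[
\int_{B_j}\psi^2\leq C\Big(\sum_{i=l}^j\|\nabla\psi\|_{L^2(B_i)}\Big)^2\leq CE\sum_{i=l}^jW_i^{-2}.
\]
Since $V$ is increasing, Assertion~\ref{a5} shows that $W_j\leq CW_i$ for $j\geq i$. Also $\sum_{j\geq i}W_j=z_i$, and $W_i^{\theta-1}\leq Cz_i^{-3/2}$ by (\ref{theta}). Therefore
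\begin{align*}
\int W^{3+\theta}\psi^2&\leq CE\sum_{i\geq l}W_i^{-2}\sum_{j\geq i}W_j^{3+\theta}\leq CE\sum_{i\geq l}W_i^\theta z_i\\
&\leq CE\sum_{i\geq l}\frac{z_i-z_{i+1}}{\sqrt{z_i}}\leq CE\sqrt{z_l}.
\end{align*}
Altogether, $E\leq CG\leq C(\sup_{\Omega_m}W+\sqrt{z_l})E$. For $m$ large this forces $E=0$, and so $\psi=0$.
\end{proof}

By Assertion~\ref{a6}, we have $v_0=u$, $v_1=\overline u$, and the monotone family $v_s$ has no jumps. So its graphs foliate the region between $u$ and $\overline u$ over $\Omega_m$. Every point of sufficiently small positive height has a lift in this region, away from $\partial\Omega_m$. Hence the projected graphs, together with $L$, foliate a one-sided neighborhood of $L$. This finishes the proof of Theorem~\ref{t1}.\hfill$\Box$

\begin{remark}
{\rm The necessary conditions apply to every limit leaf. If a leaf is one-sided or not embedded, pull the lamination back to a neighborhood of the zero section in the normal bundle of its two-sided cover, as in~\cite{mpr}, and apply Theorem~\ref{t1} to the zero section. The converse is local: we do not claim that the laminations constructed here extend to all of $N$.}
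\end{remark}

We end with two settings in which the statement simplifies.

\begin{corollary}\label{c1}
Let $L\subset N$ be a connected, embedded, two-sided $H$-hypersurface.
\begin{enumerate}
\item If $N$ is real analytic and $L$ is a limit leaf from above of an $H$-lamination, then $L$ is a leaf of an $H$-foliation of a one-sided neighborhood.
\item Suppose that $\dim N=3$, and that $L$ is compact and has no nonzero Jacobi function. Then $L$ is a limit leaf of an $H$-lamination of some neighborhood if and only if it is stable and is neither a sphere nor a projective plane.
\end{enumerate}
\end{corollary}

\begin{proof}
For item 1, only case (b) needs an argument. There $L$ is stable, the map (\ref{Phi}) is analytic, and the zeros of $h$ accumulate at $0$. So $h\equiv0$ and the $L_z$ form the foliation (compare Corollary~A.2 in~\cite{ss}). In item 2, $L$ is isolated on both sides. If it is stable, then $h'(0)>0$, so it is strictly minimizing on both sides. The fundamental group of a closed surface is finite for the sphere and the projective plane, and maps onto $\Z$ in all other cases.
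\end{proof}

\begin{remark}
{\rm For smooth metrics, case (b) is a true exception. In the warped product of the Introduction with $f=1+e^{-1/t^2}\sin(1/t)$, minimal slices accumulate on $M_0$. But $M_0$ is minimizing on neither side, so by (\ref{flux}) it is not a leaf of a one-sided minimal foliation. Also, when $b_1(L)=0$ in case (c), the foliation is Lipschitz by (\ref{bil}) but cannot be chosen of class $C^1$. Indeed, its holonomy along $L$ is nontrivial by (\ref{move}), while Thurston~\cite{th} showed that a compact leaf of a transversely oriented, codimension one $C^1$ foliation with nontrivial holonomy has $b_1>0$.}
\end{remark}

\end{document}
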